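\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\SCI}{\mathrm{SCI}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\case}[1]{\emph{\underline{#1}:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimality of Split Covariance Intersection\\ Beyond Two Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Split Covariance Intersection (SCI) fuses estimators whose errors have an uncorrelated component and a component with unknown correlations. Cros, Amblard, Prieur and Da Rocha proved that it gives the optimal conservative bound for two estimators. For three estimators, counterexamples are known. This paper shows that exact optimality nevertheless extends to any number $N$ of estimators, even against nonlinear fusions, provided that their covariances differ in enough directions. First, SCI is optimal for the trace, the determinant and other convex costs as soon as an effective rank computed from the data is at least $4(N-2)$. For $N=2$ the condition is empty and the known theorem is recovered. The constant $4$ cannot be lowered. Second, for randomly oriented sensors observing a state of large dimension $n$, there is a sharp threshold at $N/n=1$. With probability tending to one, SCI is exactly optimal below this threshold and is beaten by a linear fusion above it. The proofs show that the SCI ellipsoid is held in place by its contact points with a volume that every conservative bound must contain.
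\end{abstract}

\section{Introduction}

The nodes of a sensor network have to combine several estimates of the same state. The best linear combination depends on the cross-covariances of the errors \cite{BC}, which the nodes can rarely track. They then use a conservative fusion, which returns a bound on the error covariance that is valid for every admissible correlation. The standard rules are Covariance Intersection (CI) \cite{JU97} and, when part of each error is known to be uncorrelated, Split Covariance Intersection (SCI) \cite{JU01}.

For two estimators, these rules cannot be improved. Reinhardt \emph{et al.} \cite{Rein} proved this for CI, and Cros \emph{et al.} \cite{Cros23} for SCI. Later work covers components with known correlations \cite{Cros25} and partial estimates \cite{Trumpf}, still for two estimators. With three estimators, optimality can fail \cite{Rein,AS}, and the optimal fusion of more than two estimators is left open in \cite{Cros23}.

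In this paper, we solve that problem exactly on a large class of instances, and the solution is again SCI. We give a deterministic condition, valid for any number of estimators, under which no fusion has a smaller cost than SCI. The condition always holds for two estimators, and its constant is optimal. We then locate the transition for randomly oriented sensors: asymptotically, SCI remains optimal until the number of estimators reaches the dimension of the state.

Section~\ref{sec:back} recalls SCI and the earlier results. Section~\ref{sec:prob} states the problem and the two main theorems. Section~\ref{sec:vol} reduces optimality to a property of contact points, which is established in Section~\ref{sec:tight}. The main theorems are proved in Section~\ref{sec:proof} and discussed in Section~\ref{sec:disc}. Section~\ref{sec:conc} lists what remains open.

\bigbreak
\textbf{Notation.} The Euclidean norm is $|\cdot|$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $\preceq$ is the Loewner order. The unit simplex of $\R^N$ is $\cK$. For a symmetric matrix $X$,
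\[
\nu(X)=\max_{0\preceq S\preceq I}\ -\tr(SX)
\]
is the sum of the absolute values of its negative eigenvalues. The function $\nu$ is convex, nonincreasing and $1$-Lipschitz for $\|\cdot\|_1$. For a subspace $T$ with orthogonal projector $\Pi$, we write $\nu(X\,|\,T)=\nu(\Pi X\Pi)$. A set $\cZ\subseteq\R^n$ \emph{generates} a matrix $W$ if $W$ is a finite sum of matrices $xx^\top$ with $x\in\cZ$.

\section{Background: Conservative fusion}\label{sec:back}

Consider $N\ge2$ unbiased estimators $\hat x_1,\dots,\hat x_N$ of a state in $\R^n$. The error of $\hat x_i$ is the sum of two centered components with known covariances $P_i\succ0$ and $Q_i\succeq0$. The cross-covariances between the first components are unknown. Each second component is uncorrelated with all the other components. An error distribution with these properties is called \emph{admissible}.

For $\omega\in\cK$, let $A_i(\omega)=(P_i+\omega_iQ_i)^{-1}$. The SCI estimator is $\sum_iK_i\hat x_i$, and its precision, bound and gains are
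\begin{equation}\label{eq:sci}
H(\omega)=\sum_{i=1}^N\omega_iA_i(\omega),\quad B_\SCI(\omega)=H(\omega)^{-1},\quad K_i=\omega_iB_\SCI(\omega)A_i(\omega).
\end{equation}
The bound is valid for all admissible errors \cite{JU01}; see also \eqref{eq:slack} below. CI is the case $Q_i=0$. Diagonalizing $P_i$ and $Q_i$ simultaneously shows that $\omega\mapsto x^\top H(\omega)x$ is concave for every $x$. The partial derivatives of $H$ are
\[
G_i(\omega)=\frac{\partial H}{\partial\omega_i}(\omega)=A_i(\omega)P_iA_i(\omega)\succ0 .
\]

For $N=2$, the theorem of \cite{Cros23} says that the optimal conservative bounds of linear fusions are SCI bounds, for every increasing cost. Its proof, like that of \cite{Rein}, has two stages. It first finds a volume contained in the ellipsoids of all conservative bounds. It then shows, following Kahan \cite{Kahan}, that the tight ellipsoids around this volume are SCI ellipsoids. The first stage extends to any $N$. The second does not, as the examples of \cite{Rein,AS} show. We replace it by a study of the particular SCI ellipsoid that minimizes the cost.

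\section{Problem formulation and main results}\label{sec:prob}

\subsection{Optimal fusion of $N$ estimators}

A \emph{fusion} is any measurable map $f:(\R^n)^N\to\R^n$. A matrix $B$ is a \emph{conservative bound} for $f$ if the mean squared error matrix of $f(\hat x_1,\dots,\hat x_N)$ is $\preceq B$ for every distribution of the state and all admissible errors. For unbiased linear fusions, this is the definition used in \cite{Cros23}.

\begin{prob}[Optimal fusion of $N$ estimators with split covariances]\label{pb}
Minimize $J(B)$ over all fusions $f$ and all conservative bounds $B$ for $f$.
\end{prob}

The cost $J$ is defined on positive definite matrices. It is assumed to be \emph{regular}: it is differentiable, $\nabla J\succ0$, and $H\mapsto J(H^{-1})$ is convex. The trace and the logarithm of the determinant are regular, and for them the convexity is strict.

Fix $\omega^*\in\arg\min_{\omega\in\cK}J(B_\SCI(\omega))$, and set
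\[
B_*=B_\SCI(\omega^*),\qquad G_i=G_i(\omega^*),\qquad W=B_*\nabla J(B_*)B_* .
\]
Thus $W=B_*^2$ for the trace and $W=B_*$ for the log-determinant. The differences between the estimators are described by the space
\[
\cL=\Big\{X=\sum_{i=1}^N\lambda_iW^{1/2}G_iW^{1/2}\ :\ \lambda\in\R^N,\ \tr X=0\Big\},
\]
which has dimension at most $N-1$. We call \emph{spread} the smallest effective rank in this space:
\[
r=\min_{X\in\cL\setminus\{0\}}\frac{\|X\|_1}{\|X\|},\qquad r=\infty\ \text{ if }\cL=\{0\}.
\]

\subsection{Main results: Exact optimality}

\begin{thm}\label{th:main}
Let $N\ge2$ and let $J$ be regular. If
\begin{equation}\label{eq:cond}
r\ge4(N-2),
\end{equation}
then SCI with the weights $\omega^*$ solves Problem~\ref{pb}. If moreover $H\mapsto J(H^{-1})$ is strictly convex, then $B_*$ is the only optimal bound.

The constant $4$ is optimal. For each $N\in\{3,4,6,10\}$, and for both the trace and the determinant, there are instances with $r$ arbitrarily close to $4(N-2)$ in which a linear fusion has a conservative bound of smaller cost than every SCI bound.
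\end{thm}

The second result concerns copies of one anisotropic sensor with independent random orientations. Fix $\kappa>1$. For each $n$, let $\rho\in(0,1]$ be arbitrary, and let $\bar E$ be a symmetric $n\times n$ matrix with
\[
\tr\bar E=0,\qquad \kappa^{-1}I\preceq I+\bar E\preceq\kappa I,\qquad \|\bar E\|_F^2\ge n/\kappa .
\]
The sensor has precision $I+\bar E$, so the first condition is only a choice of unit. With $U_1,\dots,U_N$ independent and Haar distributed on $SO(n)$, let $E_i=U_i\bar EU_i^\top$ and
\begin{equation}\label{eq:model}
P_i=\rho\,(I+E_i)^{-1},\qquad Q_i=(1-\rho)(I+E_i)^{-1}.
\end{equation}
For two estimators, this splitting is the bounded correlation model of \cite{Wu}.

\begin{thm}\label{th:random}
In this model, let the cost be the trace or the determinant. Let $n\to\infty$ and $N/n\to\alpha\in[0,\infty)$. The following holds with probability tending to one.
\begin{enumerate}
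\item If $\alpha<1$, then SCI solves Problem~\ref{pb}, and $B_*$ is the only optimal bound.
\item If $\alpha>1$, then a linear fusion has a conservative bound of smaller cost than every SCI bound.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}. The lemmas stated on the way are proved in the appendix.

\section{Minimal volume and contact points}\label{sec:vol}

The minimal volume of \cite{Cros23} is the intersection of the SCI ellipsoids. The first lemma says that it lies inside the ellipsoid of every conservative bound, for any $N$ and any fusion.

\begin{lem}\label{lem:vol}
If $B$ is a conservative bound for some fusion, then $B\succ0$ and
\[
x^\top B^{-1}x\le\max_{\omega\in\cK}x^\top H(\omega)x\qquad\text{for all }x\in\R^n .
\]
\end{lem}

Let $\mathcal S=\{i:\omega_i^*>0\}$. The partial derivatives of $J(B_\SCI(\omega))$ at $\omega^*$ are $-\tr(WG_i)$. Hence
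\begin{equation}\label{eq:kkt}
\tr(WG_i)=\max_j\tr(WG_j)\qquad\text{for all }i\in\mathcal S .
\end{equation}
Define the closed cones
\begin{align*}
\cC&=\{x:\ (x^\top G_ix)_{i\le N}\text{ is a multiple of }(\tr(WG_i))_{i\le N}\},\\
\cC_{\mathcal S}&=\{x:\ x^\top G_ix\text{ is the same for all }i\in\mathcal S\}.
\end{align*}
By \eqref{eq:kkt}, $\cC\subseteq\cC_{\mathcal S}$, with equality when all the weights are positive.

We use the following separation argument several times. The matrices generated by a closed cone $\cZ$ form a closed convex cone, since it is spanned by a compact set of matrices of trace one. If $\cZ$ does not generate $W$, separate $W$ from this cone and add a small multiple of $I$ to the separating matrix. This gives a symmetric $D$ with
\begin{equation}\label{eq:sep}
\tr(WD)<0,\qquad x^\top Dx>0\quad\text{for all }x\in\cZ\setminus\{0\}.
\end{equation}

The next criterion is modeled on John's contact point condition for extremal ellipsoids \cite{John}.

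\begin{thm}\label{th:crit}
\leavevmode
\begin{enumerate}
\item If $\cC$ generates $W$, then $J(B)\ge J(B_*)$ for every conservative bound $B$ of every fusion. If moreover $H\mapsto J(H^{-1})$ is strictly convex, equality forces $B=B_*$.
\item If $\cC_{\mathcal S}$ does not generate $W$, then the SCI estimator with weights $\omega^*$ has a conservative bound $B$ with $J(B)<J(B_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $x\in\cC$. By \eqref{eq:kkt}, $\omega^*$ satisfies the first-order conditions for maximizing the concave function $\omega\mapsto x^\top H(\omega)x$ on $\cK$. Lemma~\ref{lem:vol} therefore gives $x^\top B^{-1}x\le x^\top B_*^{-1}x$. Summing over a decomposition of $W$ yields $\tr(WB^{-1})\le\tr(WB_*^{-1})$. The gradient of $H\mapsto J(H^{-1})$ at $B_*^{-1}$ is $-W$, so
\[
J(B)\ge J(B_*)-\tr\big(W(B^{-1}-B_*^{-1})\big)\ge J(B_*).
\]
Under strict convexity, the first inequality is strict unless $B=B_*$.

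2. Let $u\in\R^n$ and $x=B_*u$. With the gains \eqref{eq:sci} at $\omega^*$,
\[
u^\top B_*u=\sum_i\omega_i^*\,x^\top G_ix+\sum_iu^\top K_iQ_iK_i^\top u .
\]
The first component of the $i$th error contributes to the fused error, in the direction $u$, a term of standard deviation $\omega_i^*(x^\top G_ix)^{1/2}$. By the triangle inequality in $L^2$, the fused variance in that direction is at most
\begin{equation}\label{eq:slack}
u^\top B_*u-\Delta(x),\qquad \Delta(x)=\sum_i\omega_i^*\,x^\top G_ix-\Big(\sum_i\omega_i^*\sqrt{x^\top G_ix}\Big)^2 .
\end{equation}
The function $\Delta$ is continuous, nonnegative and homogeneous of degree two. It vanishes exactly on $\cC_{\mathcal S}$. Take $D$ as in \eqref{eq:sep} for $\cZ=\cC_{\mathcal S}$. On the compact set of unit vectors with $x^\top Dx\le0$, $\Delta$ is positive. Thus $\Delta(x)+\varepsilon x^\top Dx\ge0$ for all $x$ when $\varepsilon>0$ is small, and $B_*+\varepsilon B_*DB_*$ is then conservative. Its cost is $J(B_*)+\varepsilon\tr(WD)+o(\varepsilon)$, which is less than $J(B_*)$ for small $\varepsilon$.
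\end{proof}

\section{Tightness: Existence of enough contact points}\label{sec:tight}

The cone $\cC$ is defined by quadratic equations. For a family $F=(F_1,\dots,F_d)$ of symmetric matrices, write
\[
F(\lambda)=\sum_i\lambda_iF_i,\qquad q(x)=(x^\top F_ix)_{i\le d},\qquad \cZ(F)=\{x:q(x)=0\}.
\]
After a change of coordinates, the question is whether the zeros of a traceless family generate $I$. This section gives two sufficient conditions. In both proofs we use the fact that, if $x^\top Dx>0$ on $\cZ(F)\setminus\{0\}$, then by compactness there is $L>0$ such that
\begin{equation}\label{eq:pen}
x^\top Dx+L|q(x)|^2>0\qquad\text{for all unit vectors }x .
\end{equation}

\subsection{Families of large effective rank}

The link between systems of quadrics and the numbers of negative eigenvalues of their combinations is classical; see Agrachev and Lerario \cite{AL} and Arutyunov \cite{Aru}. We need a statement of this type which also controls one prescribed direction.

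\begin{lem}\label{lem:deg}
Let $d\ge1$ and assume \eqref{eq:pen}. Let $\Lambda\subset\R^d$ be a closed ball centered at $0$, of radius larger than $L\max_{|x|=1}|q(x)|$. For every $v\in\R^n$, there is $\lambda\in\Lambda$ such that $M(\lambda)=D+F(\lambda)$ has at most $d-1$ negative eigenvalues and $v^\top M(\lambda)v\ge0$.
\end{lem}

\begin{thm}\label{th:frame}
Let $F_1,\dots,F_d$ be traceless, with $d\ge1$. If $\|F(\lambda)\|_1\ge4(d-1)\|F(\lambda)\|$ for all $\lambda$, then $\cZ(F)$ generates $I$.
\end{thm}

\begin{proof}
Otherwise, take $D$ as in \eqref{eq:sep} with $W=I$, and use the notation of Lemma~\ref{lem:deg}. Let $\Lambda_0$ be the compact set of those $\lambda\in\Lambda$ for which $M(\lambda)$ has at most $d-1$ negative eigenvalues. It is nonempty by the lemma. Since $\tr M(\lambda)=\tr D<0$, every $M(\lambda)$ has a negative eigenvalue. In particular $d\ge2$.

Let $-\mu<0$ be the minimum over $\Lambda_0$ of the least eigenvalue of $M(\lambda)$. It is reached at some $\lambda_0$, with a unit eigenvector $v$. For all $\lambda\in\Lambda_0$,
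\[
\|M(\lambda)\|_1=\tr M(\lambda)+2\nu(M(\lambda))<2(d-1)\mu .
\]
Therefore $\|F(\lambda-\lambda_0)\|_1<4(d-1)\mu$, and the assumption gives $\|F(\lambda-\lambda_0)\|<\mu$. It follows that
\[
v^\top M(\lambda)v=-\mu+v^\top F(\lambda-\lambda_0)v<0\qquad\text{for all }\lambda\in\Lambda_0,
\]
which contradicts Lemma~\ref{lem:deg}.
\end{proof}

\subsection{Randomly oriented families}

An effective rank is at most $n$, so Theorem~\ref{th:frame} cannot go beyond about $n/4$ equations. Reaching $n$ requires another argument. Let $E=(E_1,\dots,E_N)$ be the random family of Theorem~\ref{th:random}, with $N/n\to\alpha$. From now on, $n$ is large and constants may depend on $\alpha$ and $\kappa$.

\begin{lem}\label{lem:norms}
There are a constant $b\ge1$ and an event $\Omega$ of probability at least $1-e^{-n}$ on which, uniformly in $\lambda\in\R^N$,
\[
\|E(\lambda)\|\le b|\lambda|,\qquad \|E(\lambda)\|_F=(1+o(1))\,\|\bar E\|_F\,|\lambda| .
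\]
\end{lem}

The equations of the contact points involve $W$, which depends on $E$. We therefore treat all small perturbations of $E$ at once. A traceless family $F$ is \emph{close to $E$} if $\|F(\lambda)-E(\lambda)\|\le n^{-1/4}|\lambda|$ for all $\lambda$. For $x\ne0$, let
\[
T_x(F)=\{x,F_1x,\dots,F_Nx\}^\perp .
\]
This subspace has dimension at least $n-N-1$, and
\begin{equation}\label{eq:tan}
q(x+th)=q(x)+t^2q(h)\qquad\text{for }h\in T_x(F).
\end{equation}

\begin{lem}\label{lem:tan}
Let $0<\alpha<1$, $\theta=(1-\alpha)^2$ and $c=\theta/(4\kappa b)$. For every constant $K$, there is an integer $m$, independent of $n$, with the following property. With probability tending to one, every family $F$ close to $E$ satisfies:
\begin{enumerate}
\item[(i)] $\nu(F(\lambda)\,|\,T_x(F))\ge cn|\lambda|$ for all $\lambda$ and all $x\ne0$.
\item[(ii)] Let $D$ be symmetric, with $\|D\|\le K$, $\tr D\le0$ and $\nu(D)\ge n$. Let $x_1,\dots,x_m$ be orthonormal, and let $\lambda_1,\dots,\lambda_m\in\R^N$ have a Gram matrix of norm at most $K$. Then $\nu(D+F(\lambda_k)\,|\,T_{x_k}(F))\ge\theta n/2$ for some $k$.
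\end{enumerate}
\end{lem}

\begin{thm}\label{th:rframe}
Let $0<\alpha<1$. With probability tending to one, $\cZ(F)$ generates $I$ for every family $F$ close to $E$.
\end{thm}

The first step of the proof uses the idea of Hessian descent, which Montanari and Subag \cite{MS} applied to solve random polynomial systems.

\begin{proof}
Define the constants
\[
\delta=\frac c{4b},\qquad \mu=\frac4{\delta^2}+\frac1\delta,\qquad \ell=\frac{4\mu}\theta,\qquad K=\max\Big\{\ell+\mu,\ \frac8{c^2}+1\Big\}.
\]
Assume that $\Omega$ and the conclusions of Lemma~\ref{lem:tan} hold. Fix $F$ close to $E$ and write $T_x=T_x(F)$. Then $\|F(\lambda)\|\le2b|\lambda|$. By (i) and eigenvalue interlacing, every subspace $V$ of codimension at most $\delta n$ satisfies
\begin{equation}\label{eq:V}
\nu(F(\lambda)\,|\,T_x\cap V)\ge cn|\lambda|/2 .
\end{equation}

\case{Step 1} \emph{Let $v$ be a unit vector, and let $V\subseteq v^\perp$ have codimension at most $\delta n$ in $\R^n$. Then $v+w\in\cZ(F)$ for some $w\in V$ with $|w|^2\le2/\delta$.}

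Let $w$ minimize $|q(v+w)|+\frac c4|w|^2$ on $V$, and let $x=v+w$. Comparison with $w=0$ gives $|w|^2\le8b/c=2/\delta$. Suppose that $q(x)\ne0$, and let $\lambda=q(x)/|q(x)|$. By \eqref{eq:V}, some unit $h\in T_x\cap V$ satisfies $\lambda^\top q(h)\le-c/2$. This vector is orthogonal to $x$ and $v$, hence to $w$. By \eqref{eq:tan}, replacing $w$ by $w+th$ changes the objective by at most $-ct^2/4+O(t^4)$. This contradicts minimality, so $q(x)=0$.

\case{Step 2} Suppose now that $\cZ(F)$ does not generate $I$. Take $D$ as in \eqref{eq:sep}, and add a positive multiple of $I$ to make it traceless. Then add the matrix $F(\lambda)$ that makes its trace norm minimal. The result is still positive on $\cZ(F)\setminus\{0\}$. That set is nonempty by Step 1, so the result is nonzero. Since $\nu=\frac12\|\cdot\|_1$ on traceless matrices, we can rescale $D$ so that
\begin{equation}\label{eq:norm}
\nu(D)=\nu(-D)=n,\qquad \nu(D+F(\lambda))\ge n\quad\text{for all }\lambda .
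\end{equation}
Choose an orthonormal eigenbasis of $D$, and let $v$ be the basis vector with the least eigenvalue. Let $V$ be spanned by the other basis vectors whose eigenvalues are at most $2/\delta$. Its codimension is at most $\delta n/2+1\le\delta n$. Step 1 gives $0<(v+w)^\top D(v+w)\le v^\top Dv+4/\delta^2$. Hence
\begin{equation}\label{eq:low}
D\succeq-4\delta^{-2}I .
\end{equation}

\case{Step 3} \emph{Every subspace $V$ of codimension at most $\delta n$ contains a unit vector $x$ such that $D+F(\lambda)$ is nonnegative on $T_x\cap V$ for some $\lambda$ with $|\lambda|\le2/c$.}

Let $x$ minimize the left side of \eqref{eq:pen} on the unit sphere of $V$, and let $\lambda=2Lq(x)$. For a unit $h\in T_x\cap V$, expand this function along $(x+th)/\sqrt{1+t^2}$ using \eqref{eq:tan}. The coefficient of $t^2$ is nonnegative, which reads
\[
h^\top(D+F(\lambda))h\ge x^\top Dx+2L|q(x)|^2>0 .
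\]
Consequently $\nu(F(\lambda)\,|\,T_x\cap V)\le\nu(-D)=n$, and \eqref{eq:V} gives $|\lambda|\le2/c$.

\case{Step 4} Apply Step 3 successively to $V=\{x_1,\dots,x_{k-1}\}^\perp$ for $k=1,\dots,m'$. This gives orthonormal vectors $x_k$ and multipliers $\lambda_k$. The inner products $\lambda_k^\top\lambda_l$ lie in $[-4/c^2,4/c^2]$. Cut this interval into pieces of length at most $1/m$. By Ramsey's theorem, if the constant $m'$ is large enough, there are $m$ indices whose pairwise inner products all fall in one piece. Keep only these indices, and let $\bar\lambda$ be the mean of their multipliers.

The Gram matrix of the remaining $\lambda_k$ is a multiple of the all-ones matrix, plus a matrix of norm at most $8/c^2+1$. Centering removes the first term. Thus the Gram matrix of the $\lambda_k-\bar\lambda$ has norm at most $K$.

Let $\hat D$ be obtained from $D$ by lowering to $\ell$ every eigenvalue above $\ell$. By \eqref{eq:norm}, $D-\hat D\succeq0$ has rank at most $n/\ell$. The matrix $D'=\hat D+F(\bar\lambda)$ satisfies $\|D'\|\le K$, $\tr D'\le0$ and $\nu(D')\ge n$, by \eqref{eq:norm} and \eqref{eq:low}. Property (ii), applied to $D'$ and the $\lambda_k-\bar\lambda$, gives an index $k$ with
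\[
\nu(\hat D+F(\lambda_k)\,|\,T_{x_k})\ge\theta n/2 .
\]
On the other hand, $\hat D+F(\lambda_k)\succeq-\mu I$. By Step 3, its restriction to $T_{x_k}$ has at most $n/\ell+m'$ negative eigenvalues. The left side above is therefore at most $\theta n/4+\mu m'$, a contradiction for large $n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We first record the cost of SCI for data of the form \eqref{eq:model}, with any traceless matrices $E_i\succ-I$. Let
\[
\psi(t)=\frac t{\rho+(1-\rho)t},\qquad s=\sum_i\psi(\omega_i),\qquad p_i=\frac{\psi(\omega_i)}s .
\]
Then $H(\omega)=s\,(I+E(p))$, and $G_i$ is a positive multiple of $I+E_i$. Since $\tr E(p)=0$,
\begin{equation}\label{eq:cost}
\begin{aligned}
\tr B_\SCI(\omega)&=\big(n+\tr\varphi(E(p))\big)/s, &&\text{with }\varphi(t)=t^2/(1+t),\\
\log\det B_\SCI(\omega)&=\tr\varphi(E(p))-n\log s, &&\text{with }\varphi(t)=t-\log(1+t).
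\end{aligned}
\end{equation}
In both cases $\varphi\ge0$. As $\psi$ is concave, the uniform weights maximize $s$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $F_1,\dots,F_{N-1}$ span $\cL$. Under \eqref{eq:cond}, $\cZ(F)$ generates $I$ by Theorem~\ref{th:frame}. Let $z\in\cZ(F)$. On the span of the $W^{1/2}G_iW^{1/2}$, the linear form $X\mapsto z^\top Xz$ vanishes whenever the trace does. It is therefore a multiple of the trace, which means that $W^{1/2}z\in\cC$. Thus $\cC$ generates $W$, and Theorem~\ref{th:crit} proves the first part.

For the second part, let $k=N-2\in\{1,2,4,8\}$. Identify $\R^k$ with the real numbers, the complex numbers, the quaternions or the octonions. The Hopf map
\[
h:\R^{2k}\to\R^{k+1},\qquad h(u,v)=(|u|^2-|v|^2,\ 2uv),
\]
satisfies $|h(y)|=|y|^2$. The matrix $\Gamma(\lambda)$ of the quadratic form $\lambda^\top h$ has the eigenvalues $\pm|\lambda|$, each with multiplicity $k$. Let $\lambda_1,\dots,\lambda_N\in\R^{k+1}$ be the vertices of a regular simplex centered at $0$, with $|\lambda_i|=1/2$. Fix $0<t<1$ and use \eqref{eq:model} with $n=4k$ and
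\[
E_i=\diag\big(\Gamma(\lambda_i),\ t\,\Gamma(\lambda_i)\big).
\]
Since $\sum_iE_i=0$, the uniform weights are optimal by \eqref{eq:cost}, and $W$ is a multiple of $I$. The space $\cL$ consists of the matrices $\diag(\Gamma(\lambda),t\Gamma(\lambda))$. Hence $r=2k(1+t)$, which tends to $4(N-2)$ as $t\to1$.

A vector $(y,y')\in\cC_{\mathcal S}$ satisfies $h(y)+t\,h(y')=0$, so $|y|^2=t|y'|^2$. In every matrix generated by $\cC_{\mathcal S}$, the trace of the first diagonal block is thus $t$ times that of the second. This fails for $W$, and the second part of Theorem~\ref{th:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
We work on $\Omega$. Let $p$ be the vector associated with $\omega^*$. Scaling $W$ changes neither $r$ nor the conditions of Theorem~\ref{th:crit}, so assume that $\tr W=n$. The matrix $W$ is a multiple of $(I+E(p))^{-1}$ or of its square. The spectrum of $I+E(p)$ lies in $[\kappa^{-1},\kappa]$, so $W$ has a bounded condition number.

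\case{Case 1} $\alpha=0$. An element of $\cL$ has the form $X=W^{1/2}(E(\lambda)+tI)W^{1/2}$, and $\tr X=0$ implies $|t|\le\|E(\lambda)\|$. Also $\|E(\lambda)+tI\|_F\ge\|E(\lambda)\|_F$. Lemma~\ref{lem:norms} and the inequality $\|X\|_1\|X\|\ge\|X\|_F^2$ give
\begin{equation}\label{eq:spread}
r\ge c'n
\end{equation}
for a constant $c'>0$. This estimate holds for every $\alpha$. If $\alpha=0$, it implies \eqref{eq:cond}, and Theorem~\ref{th:main} applies.

\smallskip
In the other two cases $\alpha>0$, and we need to locate the optimal weights. Let $p^0$ be the uniform vector. By \eqref{eq:cost},
\begin{equation}\label{eq:phi}
\tr\varphi(E(p))\le\tr\varphi(E(p^0)).
\end{equation}
On $[\kappa^{-1}-1,\kappa-1]$, the ratio $\varphi(t)/t^2$ lies between two positive constants. Lemma~\ref{lem:norms} then gives $|p|^2=O(1/N)$, so $\|E(p)\|$ and $\|W-I\|$ are $O(n^{-1/2})$. The same bound holds for $\|E(p^0)\|$. As $\varphi(t)/t^2$ has a positive limit at $0$, a second use of \eqref{eq:phi} gives $|p|^2\le(1+o(1))/N$. By the Cauchy--Schwarz inequality,
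\begin{equation}\label{eq:supp}
\#\mathcal S\ge|p|^{-2}\ge(1-o(1))N .
\end{equation}
Finally, let $\gamma_i=\tr(WE_i)/n$. Since $\lambda^\top\gamma=\tr((W-I)E(\lambda))/n$ for all $\lambda$, we have $|\gamma|=O(n^{-1/2})$.

\case{Case 2} $0<\alpha<1$. The family $F_i=W^{1/2}(E_i-\gamma_iI)W^{1/2}$ is traceless and close to $E$. By Theorem~\ref{th:rframe}, $\cZ(F)$ generates $I$ with probability tending to one. If $z\in\cZ(F)$ and $x=W^{1/2}z$, then
\[
x^\top(I+E_i)x=|x|^2(1+\gamma_i)=\frac{|x|^2}n\tr\big(W(I+E_i)\big)\qquad\text{for all }i .
\]
Hence $x\in\cC$. So $\cC$ generates $W$, and Theorem~\ref{th:crit} concludes.

\case{Case 3} $\alpha>1$. By Theorem~\ref{th:crit}, it suffices to show that $\cC_{\mathcal S}=\{0\}$ with probability tending to one. Suppose that $\cC_{\mathcal S}$ contains a unit vector $x$. By \eqref{eq:kkt}, there is $t\in(0,\kappa^2]$ with $1+x^\top E_ix=t(1+\gamma_i)$ for all $i\in\mathcal S$. Thus
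\[
\sum_{i\in\mathcal S}\big(x^\top E_ix-(t-1)\big)^2=O(1/n).
\]
Fix $\varepsilon\in(0,1)$ and an $\varepsilon$-net of the unit sphere with at most $(3/\varepsilon)^n$ points. Let $y$ be a point of the net nearest to $x$, and let $a$ be a multiple of $\varepsilon$ nearest to $\sqrt n(t-1)$. Below, the constants $C_j$ do not depend on $\varepsilon$. By Lemma~\ref{lem:norms}, the vector $(x^\top E_ix-y^\top E_iy)_i$ has norm at most $2b\varepsilon$. For large $n$, this gives
\[
\sum_{i\in\mathcal S}\big(\sqrt n\,y^\top E_iy-a\big)^2\le C_1\varepsilon^2n .
\]
Let $\beta=(1+\alpha)/2$. By \eqref{eq:supp} and Markov's inequality, at least $\beta n$ indices satisfy
\begin{equation}\label{eq:small}
|\sqrt n\,y^\top E_iy-a|\le C_2\varepsilon .
\end{equation}

For fixed $y$ and $a$, the events \eqref{eq:small} are independent. The variable $y^\top E_iy$ is distributed as $g^\top\bar Eg/|g|^2$, with $g$ standard Gaussian. Since $\|\bar E\|/\|\bar E\|_F\to0$, the central limit theorem shows that $n\,y^\top E_iy/(\sqrt2\|\bar E\|_F)$ is asymptotically standard normal. For large $n$, each event \eqref{eq:small} thus has probability at most $C_3\varepsilon$, uniformly in $a$. Summing over $a$, $y$ and the set of indices, the total probability is at most
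\[
O(\sqrt n/\varepsilon)\,(3/\varepsilon)^n\,2^N\,(C_3\varepsilon)^{\beta n}.
\]
As $\beta>1$, this tends to zero when $\varepsilon$ is a small enough constant.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{th:main} contains the theorem of \cite{Cros23}, including for costs that are not regular. Let $N=2$ and let $B$ be conservative. The cost $J(B)=-\tr(WB^{-1})$ is regular for every $W\succ0$, so $\tr(WB^{-1})\le\max_\omega\tr(WH(\omega))$. By continuity, this holds for all $W\succeq0$. The symmetric matrices lying below some $H(\omega)$ form a closed convex set, by concavity of $H$. By separation, $B^{-1}$ belongs to this set. Hence $B\succeq B_\SCI(\omega)$ for some $\omega$, and SCI is optimal for every increasing cost.

Condition \eqref{eq:cond} can be certified by linear algebra. Let $X_1,\dots,X_d$ be an orthonormal basis of $\cL$ for the Frobenius inner product. By the Cauchy--Schwarz inequality, $\|X\|^2\le\|\sum_jX_j^2\|\,\|X\|_F^2$ on $\cL$. Therefore $r\ge\|\sum_jX_j^2\|^{-1}$, and SCI is optimal whenever
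\[
4(N-2)\,\Big\|\sum_jX_j^2\Big\|\le1 .
\]
This norm appears in the work of Barvinok and Rudelson \cite{BR}. They proved that $d\ge3$ traceless forms have a nonzero common zero if it is at most $10^{-6}/d$. One zero does not suffice for fusion. Theorem~\ref{th:frame} provides enough zeros to generate the identity, under a weaker condition.

The linear growth in \eqref{eq:cond} is also necessary for large $N$. In the random model with $\alpha=2$, the spread is at least a constant times $N$ by \eqref{eq:spread}, yet SCI is not optimal.

The first part of Theorem~\ref{th:main} extends to the Extended SCI of \cite{Cros25}, with $P_i\succ0$. There the second components have any known joint covariance $Q\succeq0$. Let $\mathbf 1$ be the stack of $N$ identity matrices and $\Theta=\diag(\omega_iP_i^{-1})$. Define $A_i$ so that $P_iA_i$ is the $i$th block of $(I+Q\Theta)^{-1}\mathbf 1$. The precision is again $H=\sum_i\omega_iA_i$, with derivatives $G_i=A_i^\top P_iA_i$. It is concave in $\omega$ because
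\[
x^\top Hx=\min_z\big\{|z|^2+(\mathbf 1x-Q^{1/2}z)^\top\Theta\,(\mathbf 1x-Q^{1/2}z)\big\}.
\]
The proof of Lemma~\ref{lem:vol} holds with $Q$ in place of $\diag(Q_i)$, and the rest of the argument is unchanged.

\section{Conclusion}\label{sec:conc}

SCI solves the optimal fusion problem for any number of estimators when the spread is at least $4(N-2)$. For randomly oriented sensors, it does so asymptotically up to $N/n=1$ and no further. In these regimes, an optimization over all measurable fusions reduces to a convex problem in $N-1$ weights. Three questions are not settled here: the smallest sufficient spread for $N\notin\{2,3,4,6,10\}$, the critical case $N/n\to1$, and the form of the optimal fusion above the threshold.

\appendix
\section{Proofs of the lemmas}

\subsection{Proof of Lemma~\ref{lem:vol}}

Fix $x\ne0$. Let $\omega$ maximize $x^\top H(\omega)x$ on $\cK$, and call the maximum $h$. Set
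\[
k_i=A_i(\omega)x,\qquad v_i=P_ik_i,\qquad g_i=k_i^\top P_ik_i,\qquad g=\max_ig_i>0 .
\]
The $g_i$ are the partial derivatives of the objective, so $g_i=g$ whenever $\omega_i>0$. Since $v_i^\top P_i^{-1}v_i=g_i\le g$, we have $P_i-v_iv_i^\top/g\succeq0$. Let $v$ be the stack of the $v_i$. Then
\[
\Sigma=vv^\top/g+\diag\big(P_i-v_iv_i^\top/g\big)+\diag(Q_i)
\]
is the covariance of an admissible Gaussian error $e$. Let $k$ be the stack of the $\omega_ik_i$, and $\xi$ the stack of $N$ copies of $x$. As $v^\top k=g$, the $i$th block of $\Sigma k$ is $v_i+\omega_iQ_ik_i=x$. Thus $\Sigma k=\xi$ and $k^\top\xi=h$.

Take the state to be $tx$, where $t$ is a centered Gaussian variable of variance $s$, independent of $e$. The stacked estimators are $y=t\xi+e$. The variable
\[
t-\frac s{1+sh}\,k^\top y
\]
is uncorrelated with $y$, hence independent of it. It is centered and has variance $s/(1+sh)$. The mean squared error matrix of any fusion is therefore $\succeq\frac s{1+sh}xx^\top$. Letting $s\to\infty$ gives $B\succeq xx^\top/h$. As $x$ is arbitrary, $B\succ0$, and this inequality means that $x^\top B^{-1}x\le h$.

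\subsection{Proof of Lemma~\ref{lem:deg}}

Suppose that the conclusion fails for $v$. For $x\ne0$, let $\phi(x)=Lq(x)/|x|^2$. This map is even, takes its values in the interior of $\Lambda$, and by \eqref{eq:pen},
\begin{equation}\label{eq:pos}
x^\top M(\phi(x))x>0 .
\end{equation}
Let $\chi$ be a smooth function, positive on $(-\infty,0)$ and zero on $[0,\infty)$. The matrix $S(\lambda)=\chi(M(\lambda))$ depends smoothly on $\lambda$. Its range is spanned by the eigenvectors of $M(\lambda)$ with negative eigenvalues.

On the compact part of $\Lambda$ where $S(\lambda)$ has rank at most $d-1$, we have $v^\top M(\lambda)v<0$, so $S(\lambda)v\ne0$. Hence $S(\lambda)z\ne0$ on this part for all $z$ near $v$. The rest of $\Lambda$ is covered by finitely many open sets, on each of which $d$ fixed rows of $S(\lambda)$ are independent. On such a set, the corresponding $d$ coordinates of $S(\lambda)z$ form a surjective linear function of $z$. By the parametric transversality theorem \cite[Chapter 2]{GP}, for almost every $z$, these coordinates have only regular zeros as functions of $\lambda$, and none on $\partial\Lambda$.

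Choose such a $z$ near $v$, and let $s(\lambda)=S(\lambda)z$. The differential of $s$ is injective at each of its zeros in $\Lambda$. These zeros are thus finitely many, and they are interior. Elsewhere $s(\lambda)^\top M(\lambda)s(\lambda)<0$, so by \eqref{eq:pos} the vector field
\[
\Psi(\lambda)=\lambda-\phi(s(\lambda))
\]
does not vanish. On $\partial\Lambda$ it points outward, so $\Psi/|\Psi|$ has degree one there.

Let $\lambda_0$ be a zero of $s$. As $\varepsilon\downarrow0$, uniformly over unit vectors $u\in\R^d$,
\[
\Psi(\lambda_0+\varepsilon u)\longrightarrow\lambda_0-\phi\big(s'(\lambda_0)u\big).
\]
By continuity, the form $M(\lambda_0)$ is nonpositive at $s'(\lambda_0)u$. The limit is therefore nonzero, by \eqref{eq:pos}. It is also even in $u$. After normalization its preimages come in antipodal pairs, so its degree is even. Hence $\Psi/|\Psi|$ has even degree on a small sphere around each zero of $s$. These degrees must add up to the degree on $\partial\Lambda$, which is one. This is a contradiction. For $d=1$, the same argument applies with the degree defined as half the difference of the signs at the two endpoints.

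\subsection{Proof of Lemma~\ref{lem:norms}}

Equip $SO(n)^N$ with the distance $(\sum_i\|U_i-U_i'\|_F^2)^{1/2}$. By \cite[Theorem 5.17]{Meckes}, every $L$-Lipschitz function $f$ satisfies
\begin{equation}\label{eq:conc}
\Prob(|f-\Ex f|\ge t)\le2\exp\Big(-\frac{(n-2)t^2}{24L^2}\Big).
\end{equation}
The map $(U_i)\mapsto(E_i)$ is $2\kappa$-Lipschitz. So is $E(\lambda)$ for a unit $\lambda$. Moreover $\Ex E(\lambda)=0$ and $\Ex\|E(\lambda)\|_F^2=\|\bar E\|_F^2$.

Apply \eqref{eq:conc} to $x^\top E(\lambda)x$, with $t$ a large constant, for $x$ and $\lambda$ in $1/8$-nets of the unit spheres. There are at most $17^{n+N}$ pairs. The supremum of $|x^\top E(\lambda)x|$ over the spheres is at most twice its maximum over the nets. This proves the first estimate.

By \eqref{eq:conc}, $\|E(\lambda)\|_F$ has variance $O(1/n)$, so its mean is $(1+o(1))\|\bar E\|_F$. Apply \eqref{eq:conc} with $t=n^{1/4}$ on a $1/n$-net of the unit sphere, which has $e^{O(n\log n)}$ points. The first estimate controls the error between the points of the net. This proves the second estimate.

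\subsection{Proof of Lemma~\ref{lem:tan}}

Implied constants may depend on $K$. The law of $E_i$ is invariant under all orthogonal conjugations, since $\bar E$ commutes with a reflection.

\case{Step 1} \emph{A Lipschitz substitute for the projector onto $T_x$.} For a unit vector $x$, let $y_i=(I-xx^\top)E_ix$ and $Y_x=[x,y_1,\dots,y_N]$, so that $T_x(E)=\ker Y_x^\top$. Let
\[
\sigma=\frac{1-\sqrt\alpha}{8\sqrt\kappa},\qquad \chi(t)=\max\{1-|t|/\sigma,0\},\qquad R_x=\chi\big((Y_xY_x^\top)^{1/2}\big).
\]
The matrix $R_x$ is a diagonal block of $\chi$ applied to $\left[\begin{smallmatrix}0&Y_x\\Y_x^\top&0\end{smallmatrix}\right]$. A scalar function keeps its Lipschitz constant on symmetric matrices with the Frobenius norm. So $R_x$ is a $\sqrt2/\sigma$-Lipschitz function of $Y_x$ in that norm. The projector $\Pi_x(E)$ onto $T_x(E)$ satisfies $R_x\Pi_x(E)=\Pi_x(E)\preceq R_x\preceq I$, and
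\begin{equation}\label{eq:def}
\|R_x-\Pi_x(E)\|_1\le\tr R_x-(n-N-1).
\end{equation}

The right side of \eqref{eq:def} is at most $n$. It vanishes if the least singular value of $Y_x$ is at least $\sigma$. For fixed $x$, this has probability tending to one. Indeed, $\Ex|E_ix|^2\ge1/\kappa$ and $\Ex\,x^\top E_ix=0$, so by \eqref{eq:conc} all the $|y_i|$ exceed $1/(2\sqrt\kappa)$ with probability tending to one. The directions of the $y_i$ are distributed as those of the columns of an $(n-1)\times N$ standard Gaussian matrix. With probability tending to one, these columns have norm at most $2\sqrt n$, and the matrix has least singular value at least $\frac12(1-\sqrt\alpha)\sqrt n$ \cite[Theorem II.13]{DS}.

The right side of \eqref{eq:def} thus has mean $o(n)$. It is $O(\sqrt n)$-Lipschitz in $(U_i)$ and, on $\Omega$, $O(n)$-Lipschitz in $x$. Apply \eqref{eq:conc} with $t=n^{3/4}$ on a $1/n$-net of the sphere. With probability tending to one, the right side of \eqref{eq:def} is $o(n)$ uniformly in $x$.

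Replacing $E$ by a close family $F$ changes $Y_x$ by at most $n^{-1/4}$ in operator norm, and so changes $R_x$ by $o(n)$ in trace norm. Inequality \eqref{eq:def} also holds for $F$. Hence $\|R_x-\Pi_x(F)\|_1=o(n)$ uniformly in $x$ and $F$. Define
\[
\Phi(D,\lambda,x)=\nu\big(R_x(D+E(\lambda))R_x\big).
\]
We have shown that, with probability tending to one,
\begin{equation}\label{eq:Phi}
\nu(D+F(\lambda)\,|\,T_x(F))=\Phi(D,\lambda,x)+o(n),
\end{equation}
uniformly over $F$, over $x$, and over bounded $\|D\|$ and $|\lambda|$.

\case{Step 2} \emph{The mean of $\Phi$.} Fix $x$, and fix bounded $\lambda$ and $D$ with $\tr D\le0$. We claim that
\begin{equation}\label{eq:mean}
\Ex\,\Phi(D,\lambda,x)\ge(\theta-o(1))\,\Ex\,\nu(D+E(\lambda))-O(\sqrt n).
\end{equation}

Let $z_1,\dots,z_N$ be uniform unit vectors of $x^\perp$, independent of each other and of $E$. Almost surely $y_i\ne0$. Let $O_i$ be the hyperplane reflection that exchanges $y_i/|y_i|$ and $z_i$, and let $\tilde E_i=O_iE_iO_i$. Consider the group of orthogonal matrices fixing $x$, acting by conjugation. The matrices $E_i$ and $\tilde E_i$ lie in the same orbit, and both have invariant laws. They therefore have the same law, and so do the families $E$ and $\tilde E$.

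The subspace $T=T_x(\tilde E)=\{x,z_1,\dots,z_N\}^\perp$ is uniformly distributed in $x^\perp$ and independent of $E$. Each $\tilde E_i-E_i$ has rank at most two, so
\[
\|\tilde E(\lambda)-E(\lambda)\|_1\le4\kappa\sum_i|\lambda_i|=O(\sqrt n).
\]
Let $X=D+E(\lambda)$. Since $\Phi(D,\lambda,x)\ge\nu(X\,|\,T_x(E))$, we obtain
\[
\Ex\,\Phi(D,\lambda,x)\ge\Ex\,\nu(D+\tilde E(\lambda)\,|\,T)\ge\Ex\,\nu(X\,|\,T)-O(\sqrt n).
\]

Condition on $E$. Let $X_0$ be the compression of $X$ to $x^\perp$, and let $\Pi$ be the projector onto $T$. Write $n_0=n-1$ and $k=n_0-N$. The second moments of a uniform projector give $\Ex[\Pi X_0\Pi]=a_1X_0+a_2(\tr X_0)I$ on $x^\perp$, where
\[
a_1=\frac{k(n_0k+n_0-2)}{n_0(n_0-1)(n_0+2)},\qquad a_2=\frac{k(n_0-k)}{n_0(n_0-1)(n_0+2)}.
\]
Here $a_1\le1$, $a_1\to\theta$ and $0\le a_2\le1/n_0$. Also $\tr X_0\le\|X\|$ and $\nu(X_0)\ge\nu(X)-\|X\|$. By convexity of $\nu$, the conditional mean of $\nu(X\,|\,T)$ is at least $a_1\nu(X)-2\|X\|$. As $\|X\|=O(\sqrt n)$ always holds, \eqref{eq:mean} follows.

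\case{Step 3} \emph{Uniformity.} For $D$, $x_k$ and $\lambda_k$ as in (ii), let
\[
f=\frac1m\sum_{k=1}^m\Phi(D,\lambda_k,x_k).
\]
Jensen's inequality gives $\Ex\,\nu(D+E(\lambda_k))\ge\nu(D)\ge n$. By \eqref{eq:mean}, $\Ex f\ge\theta n-o(n)$.

Let $E$ and $E'$ be two realizations in $\Omega$, and let $\eta^2=\sum_i\|E_i-E_i'\|_F^2$. The assumptions on the $x_k$ and the $\lambda_k$ give
\[
\sum_k\|Y_{x_k}-Y'_{x_k}\|_F^2\le\eta^2,\qquad \sum_k\|E(\lambda_k)-E'(\lambda_k)\|_F^2\le K\eta^2 .
\]
On $\Omega$, the matrices $D+E(\lambda_k)$ have bounded operator norm. Using $\|\cdot\|_1\le\sqrt n\|\cdot\|_F$ and the Cauchy--Schwarz inequality, we find that $f$ is $C\sqrt{n/m}$-Lipschitz on $\Omega$, with $C$ independent of $m$. Extend it from $\Omega$ to $SO(n)^N$ with the same Lipschitz constant. This changes its mean by $o(1)$, because both functions are bounded by a polynomial in $n$ and $\Prob(\Omega^c)\le e^{-n}$. By \eqref{eq:conc}, for large $n$,
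\[
\Prob\big(\Omega\cap\{f<7\theta n/8\}\big)\le2\exp(-c''mn^2),
\]
with $c''>0$ independent of $m$.

The set of allowed matrices $D$ has a $\theta/8$-net for the operator norm with at most $(1+16K/\theta)^{n^2}$ points. For fixed $m$, the set of allowed tuples $(x_k,\lambda_k)_k$ has a $1/n$-net with $e^{O(n\log n)}$ points. Choose $m$ such that $c''m>\log(1+16K/\theta)$. With probability tending to one, $f\ge7\theta n/8$ on the product of these nets. On $\Omega$, moving to the nets changes $f$ by at most $\theta n/8+O(1)$. Hence $f\ge3\theta n/4-O(1)$ for all allowed choices, and \eqref{eq:Phi} gives (ii).

For (i), take $D=0$ and a unit $\lambda$. On $\Omega$,
\[
\nu(E(\lambda))=\tfrac12\|E(\lambda)\|_1\ge\frac{\|E(\lambda)\|_F^2}{2b}\ge\frac{(1-o(1))\,n}{2\kappa b}.
\]
By \eqref{eq:mean}, $\Ex\,\Phi(0,\lambda,x)\ge(2c-o(1))n$. The Lipschitz estimate above, with a single term, shows that $\Omega\cap\{\Phi(0,\lambda,x)<3cn/2\}$ has probability at most $e^{-c'''n^2}$ for a constant $c'''>0$. A union bound over $1/n$-nets for $\lambda$ and $x$, followed by \eqref{eq:Phi}, gives (i).

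\end{document}
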